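\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Pasting jets along characteristics and the $h$-principle for multivalued solutions of determined equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multivalued solution of a PDE is an integral manifold of the Cartan distribution that lies in the equation and may fold over the base. We prove that multivalued solutions of many \emph{determined} equations satisfy the $C^0$-dense $h$-principle: every formal solution over a ball is a uniform limit of them. For homogeneous constant coefficient operators of real principal type, of any order, this holds if and only if the symbol has no linear and no elliptic factor. It also holds locally for all analytic linear systems of wave equations in at least three variables.

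For the nonlinear wave equation $\Box u=f(x,u)$ in at least three variables, with $f$ smooth and nowhere affine in $u$, we show that every continuous function is a uniform limit of multivalued solutions.

The proofs paste classical solutions along characteristic hypersurfaces and reduce approximation to unique continuation.
\end{abstract}

\noindent\emph{Keywords:} jet spaces, geometric singularities of PDEs, $h$-principle.

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

A system of PDEs in $n$ independent variables is a submanifold $\E$ of a jet space. Its classical solutions are the $n$-dimensional integral manifolds of the Cartan distribution that lie in $\E$ and project diffeomorphically to the base. Dropping the last requirement gives the \emph{multivalued solutions} studied by Vinogradov and Lychagin \cite{Vin,Lyc}. Their simplest singularity is a fold, where the tangent plane is spanned by a horizontal integral element of dimension $n-1$ and a vertical line in its polar space. A basic question is how much of the rigidity of the equation survives in this larger class.

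When no equation is imposed, none does: every section of a jet bundle is a uniform limit of integral manifolds with folds. This goes back to Thom \cite{Thom} and Gromov \cite{Gro}, and was proved with embedded integral manifolds by del Pino and Toussaint \cite{dPT}. It yields an $h$-principle for multivalued solutions of every \emph{open} differential relation. For a determined equation one would expect the opposite. Each sheet is fixed by its Cauchy data, and folds occur only along characteristic hypersurfaces, which cannot be placed at will.

We show that the $h$-principle nevertheless holds, already for the linear wave equation.

\begin{thm}[Main result, first part]
Every formal solution over a ball is a uniform limit of multivalued solutions, in every prolongation, for:
\begin{itemize}
\item[a)] homogeneous constant coefficient operators of real principal type whose symbol has no linear and no elliptic factor, a condition which is also necessary;
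\item[b)] analytic linear systems of wave equations in $n\geq3$ variables, provided that the ball is small or the metric is constant.
\end{itemize}
\end{thm}

For instance, prescribe continuous functions $u^*,u^*_1,\dots,u^*_n$ on a ball, with no relation between them. If $n\geq 3$, there is a multivalued solution of $\Box u=0$ over that ball on all of whose sheets $u$ and $\partial_iu$ are as close as we wish to $u^*$ and $u^*_i$. For $n=2$ the $h$-principle fails.

\begin{thm}[Main result, continued]
Let $n\geq3$, and let $f(x,u)$ be smooth and nowhere affine in $u$. Every continuous function on a closed ball is a uniform limit of multivalued solutions of $\Box u=f(x,u)$.
\end{thm}

The mechanism is the following. Two solutions that are tangent along a characteristic hypersurface can be pasted along it. By folding back and forth across a thin layer of such hypersurfaces, and changing the solution a little at each passage, one accumulates a jump across the layer. A duality argument shows that every jump can be approximated in this way. For linear equations, layers in different directions can then be superposed.

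\subsection*{Structure of the article}
Section \ref{sec:def} contains the definitions and the precise statement. Section \ref{sec:paste} constructs multivalued solutions of linear equations and reduces the $h$-principle to a density statement. That statement is proved for constant coefficients in section \ref{sec:const} and for wave equations in section \ref{sec:wave}. Section \ref{sec:nonlin} treats the nonlinear case and depends only on section \ref{sec:def}.

\subsection*{Motivations and relations to other work}
Geometric singularities of solutions are one of the motivations for B\"achtold's study \cite{Bae} of non-maximal integral elements and of the pasting of partial jets at a point. Here we paste jets along whole hypersurfaces and ask which global objects result. The local theory of such singularities is developed in \cite{Vin,Lyc,Giv} and reviewed in \cite{Vit}. Zigzags as a source of flexibility come from wrinkling \cite{EM,dPT,FdPT}, where they are applied to open relations. We know of no earlier approximation theorem of this kind for multivalued solutions of a determined equation.

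Several techniques are borrowed. The duality between approximation and unique continuation is that of the Runge theorems of Lax and Malgrange \cite{Mal}. Curved metrics require a support theorem of Stefanov \cite{Ste}. Section \ref{sec:nonlin} uses the nearest point proof of the infinite-dimensional Chow--Rashevskii theorem (compare \cite{DS,Led}), the higher order linearization method from inverse problems \cite{KLU,FO}, and a moment argument in the style of Strichartz \cite{Str}.

\section{Definitions and statement of main results}\label{sec:def}

\subsection{Conventions on jets}
Let $J^k$, $k\geq1$, be the vector bundle of $k$-jets of maps $\R^n\to\R^r$, with coordinates $x_i,u_\alpha$. A smooth map $g$ into $J^k$ is \emph{integral} if it annihilates the Cartan forms
\[
du_\alpha-\textstyle\sum_i u_{\alpha+1_i}\,dx_i,\qquad |\alpha|<k.
\]
Its \emph{base map} $\pi$ is its projection to $\R^n$. The fibrewise sum of two integral maps with the same base map is integral.

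Vertical vectors in a Cartan plane are identified with homogeneous polynomials of degree $k$ on $\R^n$, with values in $\R^r$. We need one standard fact about integral elements (compare \cite{Bae}).

\begin{lem}\label{lem:polar}
If $g$ is integral and $d\pi(v)=0$, then the polynomial $dg(v)$ vanishes on the image of $d\pi$.
\end{lem}
\begin{proof}
Evaluate the differentials of the Cartan forms on $dg(v)$ and $dg(v')$. This shows that the derivative of the polynomial $dg(v)$ in the direction $d\pi(v')$ is zero. Now apply Euler's identity.
\end{proof}

\subsection{Multivalued solutions}
For an equation of order $m$ and for $k\geq m$, we write $\E^k\subset J^k$ for its prolongation to order $k$. A \emph{formal solution} over a set $B$ is a continuous section $B\to\E^k$.

\begin{defn}
A map between $n$-manifolds is \emph{folded} if near each point it can be written in suitable coordinates as
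\begin{equation}\label{eq:fold}
(t_1,\dots,t_n)\mapsto(t_1^2,\dots,t_l^2,t_{l+1},\dots,t_n),\qquad 0\leq l\leq n.
\end{equation}
Its \emph{strata} are the submanifolds on which the corank is constant. A \emph{multivalued solution} is a smooth integral immersion of an $n$-manifold into $\E^k$ whose base map is folded.
\end{defn}

Away from the folds, every sheet of a multivalued solution is the $k$-jet of a classical solution. Our definition is narrower than the usual one, which allows arbitrary singularities of the base map.

\begin{defn}
We call $\E^k$ \emph{flexible} over a closed ball $B\subset\R^n$ if every formal solution $B\to\E^k$ is a uniform limit of multivalued solutions $B\to\E^k$.
\end{defn}

In particular, the base maps converge uniformly to the identity.

\subsection{Statement of the main results}
A real homogeneous polynomial $p$ is of \emph{real principal type} if $dp\neq0$ at each of its nonzero real zeros. It is \emph{elliptic} if it has no such zeros. A \emph{wave operator} is a linear second order operator on $\R^r$-valued functions with principal symbol $\gamma(\xi,\xi)\,\mathrm{Id}$, where $\gamma$ is a Lorentzian metric on covectors.

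\begin{thm}[Main theorem]\label{thm:main}\leavevmode
\begin{itemize}
\item[a)] Let $p$ be homogeneous of degree $m\geq1$ and of real principal type. Let $k\geq m$ and let $B$ be a closed ball. The prolongation $\E^k$ of $p(\partial)u=0$ is flexible over $B$ if and only if no irreducible real factor of $p$ is linear or elliptic.

\item[b)] Let $P$ be a wave operator with analytic coefficients on an open set $\Omega\subset\R^n$, $n\geq3$. Every point of $\Omega$ is the centre of a ball over which all prolongations $\E^k$, $k\geq2$, of $Pu=0$ are flexible. If $\Omega=\R^n$ and $\gamma$ is constant, they are flexible over every ball.

\item[c)] Let $n\geq3$ and $f\in C^\infty(\R^n\times\R)$. Assume that none of the functions $f(x,\cdot)$ is affine on an open interval. Let $u^*$ be continuous on a closed ball $B$, let $k\geq2$ and let $\eps>0$. Then $\Box u=f(x,u)$ has a multivalued solution $g:B\to\E^k$ with
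\[
|\pi(x)-x|<\eps,\qquad |u(g(x))-u^*(x)|<\eps\qquad\text{for all }x\in B.
\]
\end{itemize}
\end{thm}

\begin{rem}
Part c) includes $f=u^2$, $u^3$, $e^u$ and $\sin u$. It prescribes the values of $u$ but not its derivatives. Whether these nonlinear equations are flexible in the full sense is left open.
\end{rem}

\section{Constructing multivalued solutions by pasting}\label{sec:paste}

In this section $P$ is linear. Fix $k$ and a closed ball $B'$ containing $B$ in its interior. A \emph{solution} means a smooth solution of $Pu=0$ near $B'$, and $\|u\|=\max_{B'}|j^ku|$.

\subsection{Phases and zigzags}

\begin{defn}
Let $\ph$ be smooth near $B'$ with $d\ph\neq0$. A \emph{wave family} for $\ph$ is a smooth family of solutions $w(\cdot,c)$, $c\in\R$, such that $j^{k-1}_xw(\cdot,c)=0$ whenever $\ph(x)=c$. At such points
\[
j^k_xw(\cdot,c)=b(x)\,d\ph^k .
\]
The family is \emph{nondegenerate} if $b$ has no zero in $B'$. We call $\ph$ a \emph{phase} if it has a nondegenerate wave family.

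We denote by $W(\ph)$ the space of solutions $u$ with the following property. For every $c\in\ph(B')$ and $\delta>0$, the solution $u$ is a $\|\cdot\|$-limit of finite sums $\sum w_i(\cdot,c_i)$, where the $w_i$ are wave families for $\ph$ and $|c_i-c|<\delta$.
\end{defn}

\begin{defn}
A \emph{zigzag} for $\ph$ consists of a Morse function $X:\R\to\R$ and a smooth path of solutions $u_s$ such that, for $x\in B'$,
\begin{equation}\label{eq:zig}
j^k_x\,\partial_su_s=b(x,s)\,d\ph^k\quad\text{whenever }\ph(x)=X(s),
\end{equation}
with $b(x,s)\neq0$ if $X'(s)=0$.
\end{defn}

By \eqref{eq:zig}, the map $(x,s)\mapsto j^k_xu_s$ is integral on the hypersurface $\ph(x)=X(s)$. It is the envelope of the family $u_s$.

\begin{lem}\label{lem:paste}
Let $\ph$ be a phase, $u\in W(\ph)$, $c\in\ph(B')$ and $\delta,\eps>0$. Put $I=[c-\delta,c+\delta]$. There is a zigzag such that:
\begin{itemize}
\item[1)] $X(I)\subset I$, and outside $I$ we have $X(s)=s$ and $\partial_su_s=0$;
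\item[2)] $u_{c-\delta}=0$ and $\|u_{c+\delta}-u\|<\eps$;
\item[3)] every $u_s$ is within $\eps$ of the segment from $0$ to $u$.
\end{itemize}
\end{lem}
\begin{proof}
Choose a sum $\sum_{i=1}^Nw_i(\cdot,c_i)$ within $\eps/4$ of $u$, with the $c_i$ in the interior of $I$. Choose an integer $L$ with $\sum\|w_i(\cdot,c_i)\|<L\eps/4$. Let $X$ be a Morse function as in 1) that visits the values $c_1,\dots,c_N$ in this order, $L$ times over, each time at a regular point.

Let $\beta_i\geq0$ be a sum of $L$ narrow bumps of integral $1/L$, placed at the visits to $c_i$ and vanishing at the critical points of $X$. Let $w_0$ be a nondegenerate wave family. Let $\beta_0$ be small, supported in $I$, and nonzero at the critical points of $X$. Put
\[
u_s=\int_{-\infty}^s\sum_{i=0}^N\beta_i(s')\,w_i(\cdot,X(s'))\,ds'.
\]
This is a zigzag. Up to an error that tends to zero with $\beta_0$ and with the width of the bumps, each round of visits adds $L^{-1}\sum w_i(\cdot,c_i)$, and $u_s$ moves by less than $\eps/4$ within a round. This gives 2) and 3).
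\end{proof}

\subsection{Superposing zigzags}
Let $\V$ be the uniformly closed linear span of the formal solutions
\begin{equation}\label{eq:gen}
F(\ph)\,j^ku,\qquad \ph\text{ a phase},\quad u\in W(\ph),\quad F\in C^0(\R),
\end{equation}
restricted to $B$.

\begin{prop}\label{prop:super}
Every element of $\V$ is a uniform limit of multivalued solutions.
\end{prop}
\begin{proof}
We show by induction on the number of terms that a finite sum $\sigma$ of sections \eqref{eq:gen} is such a limit on every closed ball in the interior of $B'$. The empty sum is a classical solution.

Assume the claim for $\sigma$ and consider $\sigma+F(\ph)j^ku$ on a ball $B_1$. Take a slightly larger ball $B_2$ and a multivalued solution $g$ on $B_2$, so close to $\sigma$ that $\pi(B_2)$ lies in the interior of $B'$. Put $\hat\ph=\ph\circ\pi$.

Call a value \emph{good} if it is regular for the restriction of $\hat\ph$ to every stratum of $\pi$. Good values are dense by Sard's theorem. They also form an open set. Indeed, in the coordinates \eqref{eq:fold} the tangent space of the stratum through a point is contained in those of all nearby strata, so the set of stratified critical points in $B_2$ is compact.

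Let $c_0=\min_{B'}\ph$. Choose good values $c_1<\dots<c_N$ cutting $\ph(B')$ into intervals on which $F$ oscillates little. Apply lemma \ref{lem:paste} at $c_i$ to $(F(c_i)-F(c_{i-1}))u$. Take the errors to have small sum, and take $\delta$ so small that the intervals $[c_i-\delta,c_i+\delta]$ are disjoint and consist of good values. Concatenating and adding $F(c_0)u$ gives a zigzag $(X,u_s)$ with $\|u_s-F(s)u\|$ uniformly small for $s\in\ph(B')$.

Before fixing $\delta$, choose a vector field $Y$ with $d\hat\ph(Y)=1$ near the level sets $\hat\ph^{-1}(c_i)$. For small $\delta$ define, near $B_1$,
\[
\rho(x)=\exp\big((X(\hat\ph(x))-\hat\ph(x))\,Y\big)(x),
\]
with $\rho(x)=x$ away from these level sets. This map takes values in $B_2$, is uniformly close to the identity, and satisfies $\hat\ph\circ\rho=X\circ\hat\ph$. Set
\[
g'(x)=g(\rho(x))+j^k_{\pi(\rho(x))}u_{\hat\ph(x)}.
\]
Both summands are integral maps into $\E^k$ with base map $\pi\circ\rho$, hence so is $g'$. It is uniformly close to $\sigma+F(\ph)j^ku$.

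It remains to see that $g'$ is an immersion with folded base map. The map $x\mapsto(\rho(x),\hat\ph(x))$ is a local diffeomorphism to the manifold
\[
Z=\{(x',s):\hat\ph(x')=X(s)\},
\]
so we may work on $Z$. A tangent vector $(v,\dot s)$ of $Z$ that is killed by the base map satisfies $d\pi(v)=0$, and therefore $X'(s)\dot s=0$. Its image under $dg'$ is
\begin{equation}\label{eq:vert}
dg(v)+\dot s\,b\,d\ph^k .
\end{equation}

If $X'(s)\neq0$, the base map is locally equivalent to $\pi$. Moreover $\dot s=0$, so \eqref{eq:vert} vanishes only for $v=0$.

If $X'(s)=0$, then $\hat\ph(x')$ is good. We can therefore choose the coordinates \eqref{eq:fold} at $x'$ so that $\ph$ is, up to a constant, the $(l+1)$st coordinate on the target. The base map of $Z$ becomes $(t_1^2,\dots,t_l^2,X(s),t_{l+2},\dots,t_n)$, which is folded. By lemma \ref{lem:polar} the first term of \eqref{eq:vert} vanishes on the image of $d\pi$, while $b\,d\ph^k$ does not. Hence \eqref{eq:vert} vanishes only if $\dot s=0$ and $v=0$.
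\end{proof}

A partition of unity now gives the criterion we shall use.

\begin{cor}\label{cor:crit}
Suppose that $\E^k$ is a vector bundle, spanned at every point of $B$ by the jets of a set $\mathcal S$ of solutions. Suppose that $\psi\,j^ku\in\V$ for all $u\in\mathcal S$ and all $\psi$ in a set with dense span in $C^0(B)$. Then $\E^k$ is flexible over $B$.
\end{cor}

\section{Classifying the flexible homogeneous operators}\label{sec:const}

We prove theorem \ref{thm:main}a). In the first two subsections $p$ is irreducible over $\R$, has degree $m\geq2$, and has a real zero $\xi$ with $T:=dp(\xi)\neq0$. This forces $n\geq3$. By Euler's identity $\xi(T)=0$, so there are linear coordinates $(x_1,y,z)$, $z\in\R^{n-2}$, with $\xi=dx_1$ and $T=\partial_y$. Then
\begin{equation}\label{eq:normal}
P=p(\partial)=\partial_1^{m-1}\partial_y+\text{terms of order at most $m-2$ in }\partial_1 .
\end{equation}
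Let $H$ be the space of polynomial solutions, and $H'\subset H$ the subspace of those divisible by $x_1^k$.

\subsection{Plane phases}

\begin{lem}\label{lem:plane}
The translates $w(x_1-c,y,z)$, with $w\in H'$ and $c$ in any given open interval, span $H$. The function $x_1$ is a phase, and $W(x_1)$ contains every solution that is holomorphic on an open complex ball centred at $0$ and containing $B'$.
\end{lem}
\begin{proof}
The span of the translates is $K=\sum_j\partial_1^jH'$. It is graded and closed under all partial derivatives.

Suppose that $K\neq H$ in some degree $d$. Under the pairing of polynomials with constant coefficient operators, the annihilator of $H$ is the ideal $(p)$. So there is a homogeneous $q\notin(p)$ of degree $d$ with $q(\partial)K_d=0$. As $K$ is closed under derivatives, $q(\partial)K=0$. Since $p$ and $q$ are coprime,
\[
\dim K_e\leq\dim\big(\R[\zeta]/(p,q)\big)_e=O(e^{n-3}).
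\]
On the other hand, let $S_e$ be the space of forms of degree $e$. By \eqref{eq:normal}, $P$ maps $x_1^kS_{e-k}$ into $x_1^{k-m+1}S_{e-k-1}$. Hence
\[
\dim H'_e\geq\dim S_{e-k}-\dim S_{e-k-1}=\binom{e-k+n-2}{n-2},
\]
a contradiction.

The translates of each $w\in H'$ form a wave family, and those of $x_1^k$ form a nondegenerate one. Thus $H\subset W(x_1)$. The Taylor polynomials of a holomorphic solution lie in $H$, which proves the last claim.
\end{proof}

\subsection{Bending the phases}
We use the analytic Goursat theorem \cite[\S5.1]{Hor}. Consider a linear analytic operator of order $|\beta|$ near the origin in which $\partial^\beta$ has coefficient $1$ and the other coefficients of top order are sufficiently small at the origin. For every analytic germ $w^0$, it has exactly one analytic solution germ $w$ with $w-w^0$ divisible by $x^\beta$.

\begin{lem}\label{lem:bend}
Let $\psi$ be a homogeneous polynomial of degree $d\geq2$ with $\partial_T\psi=0$. Then $\psi\,j^ku\in\V$ for all $u\in H$.
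\end{lem}
\begin{proof}
Let $\ph$ be the analytic germ with $p(d\ph)=0$, $d\ph(0)=\xi$ and $\ph|_{y=0}=x_1+\psi$. The equation says that $\ph_y=O(|d\ph-\xi|^2)$. So the lowest homogeneous part of $\ph-x_1$ does not depend on $y$, and
\begin{equation}\label{eq:eik}
\ph=x_1+\psi+O(|x|^{d+1}).
\end{equation}

Use the variables $(s,y,z,c)$ with $s=\ph-c$. The coefficient of $\partial_s^m$ in $P$ vanishes identically, and the principal part at the origin is \eqref{eq:normal}. After a dilation of $s$, the Goursat theorem applies to $\partial_s^{m-1}\partial_y$. For $w^0\in H'$ homogeneous of degree $e$, it gives a solution $w$ with $w-w^0(s,y,z)$ divisible by $s^{m-1}y$.

This solution is divisible by $s^k$. Otherwise its lowest term in $s$ would be $a(y,z,c)s^j$ with $m-1\leq j<k$. The coefficient of $s^{j-m+1}$ in $Pw=0$ is a homogeneous linear first order equation for $a$, for which $y=0$ is non-characteristic. Since $a|_{y=0}=0$, we get $a=0$.

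Moreover $w-w^0$ vanishes to order greater than $e$ at the origin. Indeed, $Pw^0$ vanishes to order greater than $e-m$. A lowest homogeneous part of $w-w^0$ of degree at most $e$ would thus be a solution of \eqref{eq:normal} divisible by $s^{m-1}y$, and so zero by uniqueness.

Return to the variables $(x,c)$ and rescale:
\[
\ph^\eps(x)=\eps^{-1}\ph(\eps x),\qquad w^\eps(x,c)=\eps^{-e}w(\eps x,\eps c).
\]
As $P$ is homogeneous, the $w^\eps(\cdot,c)$ are solutions. When $\eps\to0$, the $w^\eps$ are holomorphic on balls exhausting $\mathbb C^{n+1}$ and converge to $w^0(x_1-c,y,z)$.

Fix a bounded open interval $I\supset x_1(B')$. For small $\eps$, after a cut-off in $c$ away from $I$, $w^\eps$ is a wave family for $\ph^\eps$. It is nondegenerate when $w^0=x_1^k$, so $\ph^\eps$ is a phase. The family is analytic in $c\in I$, so a functional annihilating it on a subinterval annihilates it on all of $I$. By the Hahn--Banach theorem, $w^\eps(\cdot,c)\in W(\ph^\eps)$ for $c\in I$. By lemma \ref{lem:plane} it also lies in $W(x_1)$. Therefore
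\[
\eps^{1-d}(\ph^\eps-x_1)\,j^kw^\eps(\cdot,c)\in\V .
\]
By \eqref{eq:eik} this converges to $\psi\,j^kw^0(x_1-c,y,z)$. These translates span $H$ by lemma \ref{lem:plane}.
\end{proof}

\begin{proof}[Proof of sufficiency in theorem \ref{thm:main}a)]
Place the origin outside $B$, and first let $p$ be irreducible. As $\xi$ runs through the nonzero real zeros of $p$, the vector $T$ takes infinitely many directions. Otherwise an open piece of the cone $p=0$ would lie in a hyperplane, and $p$ would have a linear factor.

In degree $d$, the annihilator of $\ker\partial_T$ consists of the multiples of the linear form $T$. A nonzero polynomial has finitely many linear factors, so these kernels span $S_d$. By lemma \ref{lem:bend}, $\psi\,j^ku\in\V$ for all $u\in H$ and all polynomials $\psi$ vanishing to second order at $0$. Such polynomials are dense in $C^0(B)$.

In general, write $p=\prod p_i$ with $p_i$ irreducible. Each factor has a nonzero real zero. By the principal type hypothesis, the factors are distinct and their nonzero real zeros are simple. Wave families for $p_i(\partial)$ are wave families for $p(\partial)$. Since $(p)=\bigcap(p_i)$, the polynomial solutions of the factors span those of $p(\partial)$, whose jets fill every fibre of $\E^k$. Corollary \ref{cor:crit} applies.
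\end{proof}

\subsection{Identifying the obstructions}

\begin{proof}[Proof of necessity in theorem \ref{thm:main}a)]
Let $p=qq'$ with $q$ linear or elliptic, and regard $v=q'(\partial)u$ as a function on $J^k$. On every sheet of a multivalued solution, $q(\partial)v=0$. Choose a polynomial $u_0$ with $q'(\partial)u_0=1$. For any smooth $\psi$, the section $\psi\,j^ku_0$ is a formal solution on which $v=\psi$. Suppose that it is a uniform limit of multivalued solutions $g$.

If $q$ is linear, take coordinates $(x',y)$ with $q(\partial)=\partial_y$, and let $\psi=y$. The map $(x'\circ\pi,v\circ g):B\to\R^n$ has zero Jacobian on a dense set, hence everywhere. Its image thus has measure zero. But the map is uniformly close to the identity, so its image contains a ball. This is a contradiction.

Let $q$ be elliptic. Where two sheets meet along a simple fold, the two branches of $v$ have the same jet of order $\deg q$. Their difference, extended by zero, solves $q(\partial)v=0$. It is therefore analytic, and so zero. It follows that near a point of corank $l\geq1$ all $2^l$ sheets carry the same function $v$. Half of them preserve orientation and half reverse it.

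Let $B''$ be the concentric open ball of half the radius, and take $g$ with $\pi$ close to the identity. For $x\in B''$, form the formal sum of the germs of $v$ at the regular preimages of $x$, each with its orientation sign. By the cancellation just noted, this sum is locally constant under analytic continuation. Its coefficients add up to $\deg\pi=1$. As $B''$ is simply connected, some germ continues to a solution of $q(\partial)v=0$ on $B''$. Its value at each $x$ is a value of $v\circ g$ on $\pi^{-1}(x)$, and so is close to $\psi(x)$. In the limit we get $q(\partial)\psi=0$ on $B''$, which fails for suitable $\psi$.
\end{proof}

\section{Proving that linear wave equations are flexible}\label{sec:wave}

We prove theorem \ref{thm:main}b).

\subsection{Supplying the equation with phases}
Take linear coordinates $(t,x')$ centred at the given point, with $t=0$ spacelike. For a unit vector $\omega\in\R^{n-1}$, a function $\psi\in C_c^\infty(\R^{n-1})$ and small $\eps$, let $\ph=\ph^\eps$ be the solution of
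\begin{equation}\label{eq:null}
\gamma(d\ph,d\ph)=0,\qquad \ph|_{t=0}=\omega\cdot x'+\eps\psi(x'),
\end{equation}
that increases towards the future. Its rays foliate a neighbourhood of the origin. This neighbourhood can be taken independent of $\omega$ and $\psi$, provided $\eps$ is small in terms of $\psi$. Let $M$ be a globally hyperbolic open neighbourhood of the origin inside it, and choose $B'\subset M$. If $\Omega=\R^n$ and $\gamma$ is constant, $M$ may be an arbitrarily large causal diamond.

The function $\ph$ is nondecreasing along future directed causal curves in $M$. Let $\kappa^\eps_\omega(x)\in\R^{n-1}$ be the point where the ray through $x$ meets $t=0$, and write $\kappa_\omega=\kappa^0_\omega$. Since $n\geq3$, we can take a component $z$ of $\kappa_\omega^\eps$ orthogonal to $\omega$. Then $dz$ is $\gamma$-orthogonal to $d\ph$ and independent of it. Hence
\begin{equation}\label{eq:nonchar}
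dz+\lambda\,d\ph\ \text{ is non-characteristic for every }\lambda\in\R .
\end{equation}

We use the following standard facts on $M$ \cite{BGP}. There are Green operators $G_\pm$ for $P$, with $G_\pm h$ supported in the causal future, respectively past, of $\supp h$. A distributional solution of $P^{\mathsf T}v=0$ supported in the future or in the past of a compact set is zero. The Cauchy problem is solvable, and a spacelike Cauchy hypersurface passes through every point. In particular, jets of solutions fill the vector bundle $\E^k$ over $B$.

\begin{lem}
The function $\ph$ is a phase.
\end{lem}
\begin{proof}
The formal series $\sum_{j\geq k}a_j(x)(\ph-c)^j/j!$ is annihilated by $P$ if the $a_j$ satisfy the transport equations, which are linear ordinary differential equations along the rays. Solve them with $a_k$ nowhere zero. Let $\tilde w(x,c)$ be a smooth function with this expansion, given by Borel's lemma. Then $P\tilde w$ is flat along $\ph=c$.

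Let $\chi\in C_c^\infty(M)$ equal $1$ near $B'$. Write $\chi P\tilde w=h_++h_-$, with $h_\pm$ smooth and supported in $\pm(\ph-c)\geq0$. The functions $G_\pm h_\pm$ are supported in the same sets, so they too are flat along $\ph=c$. Thus $\tilde w-G_+h_+-G_-h_-$ is a nondegenerate wave family.
\end{proof}

\begin{lem}\label{lem:holm}
Every solution belongs to $W(\ph)$.
\end{lem}
\begin{proof}
Let $I=(c_-,c_+)$ be an interval around $c\in\ph(B')$. Let $\mu$ be a distribution supported in $B'$ that annihilates $w(\cdot,c')$ for all wave families $w$ and all $c'\in I$. By the Hahn--Banach theorem it suffices to show that $\mu$ annihilates every solution.

Define $v_\mp$ by $\langle v_\mp,h\rangle=\mu(G_\pm h)$. Then $P^{\mathsf T}v_\pm=\mu$, and $v_+$ and $v_-$ are supported in the future and in the past of $B'$, respectively.

Let $h$ have compact support in $\{\ph>c_-\}\setminus B'$. Then $G_+h$ is a solution near $B'$ that vanishes on $\{\ph<c_1\}$ for some $c_1\in I$. Multiplied by a bump function of $c'\in(c_-,c_1)$, it becomes a wave family, so $\mu(G_+h)=0$. Together with the symmetric argument, this gives
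\begin{equation}\label{eq:supp}
v_-=0\ \text{ on }\{\ph>c_-\}\setminus B',\qquad v_+=0\ \text{ on }\{\ph<c_+\}\setminus B'.
\end{equation}
Thus $v=v_+-v_-$ solves $P^{\mathsf T}v=0$, and its support in the layer $\ph^{-1}(I)$ lies in $B'$.

Suppose that $\supp v$ contains a point at some level $c_2\in I$. Take a closed interval $I'\subset I$ centred at $c_2$. For large $C$, the maximum of $z-C(\ph-c_2)^2$ on the compact set $\supp v\cap\ph^{-1}(I')$ is attained at a level interior to $I'$. Near that point $v$ vanishes on one side of a hypersurface, which is non-characteristic by \eqref{eq:nonchar}. This contradicts Holmgren's uniqueness theorem. So $v=0$ in the layer.

The part of $v$ in $\{\ph>c\}$, extended by zero, is therefore a solution of the transposed equation on $M$. By \eqref{eq:supp} it is supported in the future of $B'$, so it vanishes. The part in $\{\ph<c\}$ vanishes likewise. Hence $v_+=v_-$, and by \eqref{eq:supp} this distribution is supported in $B'$. For every solution $u$ we obtain $\mu(u)=\langle v_+,Pu\rangle=0$.
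\end{proof}

\subsection{Varying the phases}
By lemma \ref{lem:holm}, $\eps^{-1}(\ph^\eps-\ph^0)\,j^ku\in\V$ for every solution $u$. Differentiating \eqref{eq:null} shows that $\partial_\eps\ph^\eps|_{\eps=0}$ is constant along rays and equals $\psi$ on $t=0$. Therefore
\[
(\psi\circ\kappa_\omega)\,j^ku\in\V .
\]
Theorem \ref{thm:main}b) now follows from corollary \ref{cor:crit} and the next lemma.

\begin{lem}
If $B$ is small, or if $\gamma$ is constant, the functions $\psi\circ\kappa_\omega$ have dense span in $C^0(B)$.
\end{lem}
\begin{proof}
Let $\nu$ be a measure on $B$ annihilating them, so that $(\kappa_\omega)_*\nu=0$ for all $\omega$.

If $\gamma$ is constant, the Fourier transform of $\nu$ vanishes on the annihilator of every null vector. These hyperplanes cover an open set, and the transform is entire, so $\nu=0$.

In general, $(\kappa_\omega)_*\nu$ is the transform of $\nu$ along the null geodesics near the origin, with an analytic nowhere vanishing weight given by a Jacobian. We apply Stefanov's theorem \cite[Theorem 2.2]{Ste} for analytic Lorentzian manifolds of dimension at least three. It says that a compactly supported distribution whose weighted light ray transform vanishes is zero, provided that its support is swept out, from the outside, by regular level sets of a function that are strictly convex along null geodesics.

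Let $B$ have small radius $R$, and choose $a\in\R^{n-1}$ with $|a|=2R$. The cylinders $|x'-a|=\mathrm{const}$ sweep out $B$. They are timelike, and their curvature along tangent null directions is of order $1/R$, while the Christoffel symbols stay bounded. So they are strictly convex in the required sense, and $\nu=0$.
\end{proof}

\section{Proving density for nonlinear wave equations}\label{sec:nonlin}

We prove theorem \ref{thm:main}c). Superposition is no longer available. Instead we fold along one family of null hyperplanes, and regard the restriction of $u$ to a hyperplane as the state of a control system.

\subsection{The control system}
After an affine change of variables the equation reads
\[
u_{\tau y}-\Delta_zu=f(\tau,y,z,u),\qquad z\in\R^{n-2},
\]
and the $(y,z)$-projection of $B$ lies in the interior of $Q=[-1,1]^{n-1}$.

Fix an integer $\ell>(n-1)/2$. Let $\HH$ be the Sobolev space $H^\ell$ of real functions of $(y,z)$ that are $2\pi$-periodic in $z$ and change sign under $y\mapsto y+2\pi$. In this section $\|\cdot\|$ is its norm. Functions supported in the cube $(-\pi,\pi)^{n-1}$ are extended by the same rule. Let $\chi$ be a smooth function supported in that cube and equal to $1$ near $Q$, and replace $f$ by $\chi f$.

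The operator $D=\partial_y$ has frequencies in $\mathbb Z+\frac12$, so $D^{-1}$ is bounded. The operator $\Lambda=D^{-1}\Delta_z$ generates a unitary group. Hence the equation
\begin{equation}\label{eq:evol}
U'=\Lambda U+D^{-1}f(\tau,\cdot,U)
\end{equation}
is locally well posed in $\HH$ in both directions of $\tau$. Solutions depend smoothly on their initial values, and smooth initial values give smooth solutions.

Let $\A$ be the space of smooth $A\in\HH$ with $DA=0$ on $Q$. It contains $\chi$. Adding an $\A$-valued term to \eqref{eq:evol} does not change the wave equation on $Q$.

\begin{defn}
A \emph{broken trajectory} in $\R\times\HH$ is a finite concatenation of arcs of solutions of \eqref{eq:evol}, traversed in either direction, and of segments $\{\tau\}\times[U,U+A]$ with $A\in\A$. A subset $C$ of an open set $\T\subset\R\times\HH$ is \emph{invariant} if broken trajectories in $\T$ that start in $C$ stay in $C$. We write $C_\tau$ for its slice at $\tau$.
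\end{defn}

\subsection{Invariant sets have no normals}

\begin{lem}\label{lem:normal}
Let $C$ be invariant and $(c,U_0)\in C$. If $\mu\in\HH^*$ annihilates the velocity at $U_0$ of every $C^1$ curve in $C_c$ through $U_0$, then $\mu=0$.
\end{lem}
\begin{proof}
\emph{Step 1: an integral identity.}
Let $U(\tau)$, $c\leq\tau\leq c+\delta$, be the solution through $U_0$, with $\delta$ so small that it stays in $\T$. Derivatives of $f$ are evaluated along $U$. Let $S(\tau,\tau')$ be the propagator of the linearized equation from $\tau'$ to $\tau$, and put
\[
v(\tau)=\mu\circ S(c,\tau)\circ D^{-1}\in\HH^*.
\]

Take $\tau_1<\tau_2$ in $(c,c+\delta)$ and $A_1,A_2\in\A$. Let $\Psi_t$ be the local diffeomorphism that flows from $c$ to $\tau_1$, adds $tA_1$, and flows on to $\tau_2$. For small $t$ the curve $e\mapsto\Psi_t^{-1}(\Psi_t(U_0)+eA_2)$ lies in $C_c$. Hence
\[
\mu\big((d\Psi_t)^{-1}A_2\big)=0 .
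\]
At $t=0$ this says that $\langle v(\tau_2),DA_2\rangle=0$. Since $D\A$ consists of all smooth elements vanishing on $Q$, every $v(\tau)$ is supported in $Q$. Differentiating at $t=0$ gives, by Duhamel's formula,
\[
\int_{\tau_1}^{\tau_2}\big\langle v(\tau),\,f_{uu}\cdot S(\tau,\tau_1)A_1\cdot S(\tau,\tau_2)A_2\big\rangle\,d\tau=0 .
\]
Put $A_i=h_i(\tau_i)$, where $h_1,h_2$ are continuous with values in $\A\otimes\mathbb C$, and integrate over $\tau_1<\tau_2$. We obtain
\begin{equation}\label{eq:bil}
\int_c^{c+\delta}\langle v,f_{uu}\,w_1w_2\rangle\,d\tau=0,
\end{equation}
where $w_i'=\Lambda w_i+D^{-1}(f_uw_i)+h_i$, with $w_1(c)=0$ and $w_2(c+\delta)=0$.

\emph{Step 2: oscillating solutions.}
Let $\alpha(\tau,z)$ be a test function on $(c,c+\delta)\times\R^{n-2}$, and let $\theta\neq0$ be small and rational. Put
\[
\Phi=\tau+\theta^2y+\theta z_1,\qquad T=\theta^2\partial_\tau+\partial_y-2\theta\,\partial_{z_1},\qquad a=\chi\cdot\alpha(\tau-\theta^2y,\,z+2\theta ye_1).
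\]
Then $a$ vanishes near $\tau=c$ and $\tau=c+\delta$, we have $Ta=0$ on $Q$, and
\[
\Box(e^{i\lambda\Phi}a)=e^{i\lambda\Phi}(i\lambda Ta+\Box a),\qquad\Box=\partial_\tau\partial_y-\Delta_z .
\]
Take $h=i\lambda D^{-1}(e^{i\lambda\Phi}Ta)$, which lies in $\A\otimes\mathbb C$. Let $w$ be the corresponding solution vanishing at one chosen endpoint. The difference $\rho=w-e^{i\lambda\Phi}a$ vanishes at that endpoint and satisfies
\[
\rho'=\Lambda\rho+D^{-1}(f_u\rho)+D^{-1}(e^{i\lambda\Phi}R),\qquad R=f_ua-\Box a .
\]

Let $|\lambda|\to\infty$ through values with $\lambda\theta,\lambda\theta^2\in\mathbb Z$, and use the norm $\|e^{-i\lambda\Phi}\rho\|$. The group $e^{\tau\Lambda}$ preserves this norm, being a Fourier multiplier of modulus one. The operator $D^{-1}f_u$ is bounded in it, uniformly in $\lambda$. The last term has norm $\|(D+i\lambda\theta^2)^{-1}R\|$, which is bounded and tends to zero by dominated convergence. Gronwall's inequality gives $e^{-i\lambda\Phi}w\to a$ in $\HH\otimes\mathbb C$, uniformly in $\tau$.

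In \eqref{eq:bil}, use this solution for $w_1$. For $w_2$, use frequency $-\lambda$ and a test function equal to $1$ on $\supp\alpha$. In the limit, the distribution $F=f_{uu}v$ satisfies
\begin{equation}\label{eq:ray}
\big\langle F,\ \alpha(\tau-\theta^2y,\,z+2\theta ye_1)\big\rangle=0 .
\end{equation}
By continuity this holds for all small real $\theta$.

\emph{Step 3: moments.}
The distribution $F$ is supported in $(c,c+\delta)\times Q$. Put $M_j=\int y^jF\,dy$. The $j$th derivative at $\theta=0$ of the test function in \eqref{eq:ray} is $(2y)^j\partial_{z_1}^j\alpha$, plus lower powers of $y$ times derivatives of $\alpha$. So if $M_i=0$ for all $i<j$, then $\partial_{z_1}^jM_j=0$. As $M_j$ has compact support in $z_1$, it vanishes. All moments are thus zero, and $F=0$. Letting $\tau\to c$ gives
\[
f_{uu}(c,\cdot,U_0)\,v(c)=0 .
\]

For small $t$, translation by $t\chi$ preserves $C_c$ near $U_0$. Hence $\mu$ satisfies the hypothesis also at $U_0+t\chi$, with the same $v(c)=\mu\circ D^{-1}$. It follows that $f_{uu}(c,\cdot,U_0+t)\,v(c)=0$ for all small $t$. By the assumption on $f$, at each point of $Q$ the first factor is nonzero for some such $t$. It is then invertible in $H^\ell$ near that point. So $v(c)=0$, and $\mu=0$ because $D^{-1}$ has dense range.
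\end{proof}

\begin{prop}\label{prop:chow}
Let $U^*:\R\to\HH$ be continuous, let $I$ be an open interval, and let
\[
\T=\{(\tau,U):\tau\in I,\ \|U-U^*(\tau)\|<\eps\}.
\]
The points that can be reached from a given point by broken trajectories in $\T$ are dense in $\T$.
\end{prop}
\begin{proof}
Let $C$ be their closure in $\T$. It is invariant, by continuous dependence on initial data.

Suppose that a slice $C_\tau$ is neither empty nor the whole ball $\T_\tau$. Choose a point $V\notin C_\tau$ very close to a boundary point of $C_\tau$ in that ball. The points that have a nearest point in a given closed subset of a Hilbert space are dense \cite{Ede}. So we may assume that $V$ has a nearest point $U_0\in C_\tau$. Then $\mu=\langle V-U_0,\cdot\rangle$ contradicts lemma \ref{lem:normal}.

Every nonempty slice is therefore full. The set of $\tau$ with nonempty slice is open, by the flow of \eqref{eq:evol}. It is also closed, since it is the set where $(\tau,U^*(\tau))\in C$. Hence it is all of $I$.
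\end{proof}

\subsection{Smoothing the trajectory}

\begin{proof}[Proof of theorem \ref{thm:main}c)]
We may assume that $u^*$ is smooth on $\R^n$. Put $U^*(\tau)=\chi u^*(\tau,\cdot)$. Choose levels $\tau_i=\tau_0+i\eps$ such that $(\tau_0,\tau_N)$ contains the $\tau$-range of $B$.

Start at $(\tau_0,U^*(\tau_0))$. Having reached level $\tau_i$, apply proposition \ref{prop:chow} with $I=(\tau_{i-1},\tau_{i+2})$ to continue to level $\tau_{i+1}$. Parametrize this piece by $s\in[\tau_i,\tau_{i+1}]$, stopping to infinite order at its corners and endpoints. We obtain a smooth function $X(s)$, a smooth path $A(s)$ in a finite-dimensional subspace of $\A$ containing $\chi$, and a solution of
\begin{equation}\label{eq:control}
\frac{dU}{ds}=X'(s)\big(\Lambda U+D^{-1}f(X,\cdot,U)\big)+A'(s)
\end{equation}
such that
\begin{equation}\label{eq:close}
|X(s)-s|<2\eps,\qquad\|U(s)-U^*(X(s))\|<\eps .
\end{equation}

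Duhamel's formula for $U-A$ shows that the solution of \eqref{eq:control} depends continuously on $(X,A)\in C^1\times C^0$. We can therefore make two changes while keeping \eqref{eq:close}. First we make $X$ a Morse function. Near each critical point we can then write $X=\mathrm{const}\pm t^2$ in a local parameter $t$. Next we modify $A$ so that $A=\mathrm{const}+t^{2k+1}\chi$ near each of these points. The new solution $U$ is smooth in $(s,y,z)$.

Where $X'\neq0$, the formula $u(X(s),y,z)=U(s)(y,z)$ locally defines a function $u$. Applying $D$ to \eqref{eq:control} shows that it solves the wave equation for $(y,z)\in Q$. Put $A_j=(d/dX)^jA$. By induction,
\[
\partial_\tau^ju=A_j+G_j(X,U,A_1,\dots,A_{j-1}),\qquad j\geq1,
\]
where the $G_j$ are smooth maps on spaces of smooth functions.

Near a critical point, $A_j$ is a nonzero multiple of $t^{2k+1-2j}\chi$ for $1\leq j\leq k$. So the $k$-jet of $u$ extends to a smooth map $g(s,y,z)$. By continuity $g$ is integral and takes values in $\E^k$. Its base map $(X(s),y,z)$ is folded.

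At a critical point the $s$-derivatives of $X,U,A_1,\dots,A_{k-1}$ vanish, while that of $A_k$ is nowhere zero on $Q$. Hence $g$ is an immersion. Restrict it to $B$. Since $\HH$ embeds in $C^0$ and $\eps$ is arbitrary, \eqref{eq:close} gives the required approximation.
\end{proof}

All three parts of theorem \ref{thm:main} are now proved.

\section{Notational conventions}
\begin{enumerate}
\item Smooth means $C^\infty$. A map on a closed ball is smooth if it is smooth on a neighbourhood of the ball.
\item $j^k_xu$ is the $k$-jet of $u$ at $x$. The symbol $d\ph^k$ denotes the $k$th power of the linear form $d\ph$, viewed as a jet whose lower order terms vanish.
\item $1_i$ is the multiindex whose only nonzero entry is a $1$ in position $i$, and $e_1$ is the first basis vector of $\R^{n-2}$.
\item $P^{\mathsf T}$ is the formal transpose of $P$, and $\exp(tY)$ is the flow of the vector field $Y$.
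\item For a graded space $K$, $K_d$ is its component of degree $d$.
\end{enumerate}

\end{document}
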